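\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Slots}{\mathcal{S}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}

\title{\bf Weighted Fair and Efficient Division of Indivisible Mixed Manna}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For additive goods, and for additive chores, weighted envy-freeness up to one item (WEF1) is compatible with fractional Pareto optimality (fPO). This is known to fail when goods and chores occur together. We prove that every additive mixed manna instance with arbitrary positive entitlements has an fPO allocation in which any weighted envy disappears after deleting at most one chore from the envious agent and at most one good from the envied agent. All deletions come from one fixed set of at most $n-1$ items, no two in the same bundle. Neither the two deletions nor the bound $n-1$ can be reduced. The theorem contains the goods and chores theorems as special cases, and it strictly strengthens the best known weighted guarantee for mixed manna, which transfers an item between bundles. For a fixed number of agents, the allocation is computable in polynomial time.

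The existence proof does not need additivity. It applies to separable concave valuations, whose marginal values may change sign. In particular, with equal entitlements, EF1 and fPO are compatible for separable concave goods and for separable convex chore costs.
\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that the partners of a medical practice, who hold unequal stakes, must divide consulting rooms, equipment, weekend shifts, and administrative duties. Rooms are valuable, weekend shifts are a burden, and a teaching duty may appeal to one partner and not to another. The partners want a division that respects their stakes. They also want one that cannot be improved for all of them at once. Can they have both?

A collection of items containing both \emph{goods} and \emph{chores} is called a \emph{mixed manna}, and the stakes are called \emph{entitlements}. With indivisible items, envy cannot always be avoided. The standard requirement is therefore \emph{envy-freeness up to one item} (EF1), or WEF1 when values are compared per unit of entitlement. The standard efficiency requirements are \emph{Pareto optimality} (PO) and the stronger \emph{fractional Pareto optimality} (fPO).

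For additive valuations, the two pure cases are settled. Goods admit an allocation that is WEF1 and fPO~\cite{CKM19,BKV18,CISZ21}, and a recent theorem of Mahara~\cite{Mahara26} gives the same for chores. For mixed manna, WEF1 alone is always attainable, as shown by Teh~\cite{Teh26} and by Lin, Liu, Tao, and Zhou~\cite{LLTZ26}. Both papers close by asking whether efficiency can be added. The most direct answer is ruled out: Mackenzie and Suzuki~\cite{MS26} give a mixed instance with no allocation that is EF1 and fPO.

Positive results for mixed manna have so far changed the test for envy. They let an agent reassign several items~\cite{BHSS25}, add an item to her own bundle~\cite{BV25}, or transfer an item between the two bundles being compared~\cite{LLTZ26}. None of these notions reduces to EF1 for goods. An allocation can pass the last two tests while its envy survives any fixed number of deletions (Section~\ref{sec:limits}). To our knowledge, it was not known whether PO is compatible with envy-freeness up to $k$ deletions for any constant $k$, even with equal entitlements.

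We address three questions. First, is there one fairness and efficiency theorem for mixed manna that specializes to the goods theorem and to the chores theorem? Second, how many deletions does fPO require? Third, how much of the answer depends on additivity?

\subsection{Our Results}

\paragraph{1. Deleting one good and one chore suffices.}
Every additive instance with arbitrary positive entitlements has an fPO allocation $A$, a set $G$ of goods, and a set $C$ of chores such that
\[
 \frac{v_i(A_i\setminus C)}{w_i}\ \ge\ \frac{v_i(A_j\setminus G)}{w_j}
 \qquad\text{for all distinct agents } i,j.
\]
Here $|G|+|C|\le n-1$, and each bundle contains at most one item of $G\cup C$ (Theorem~\ref{thm:main}). Thus each comparison deletes at most one chore of the observer and at most one good of the recipient. We call this property WEF$[1,1]$.

If there are only goods, only chores, or only two agents, the allocation is WEF1. In general, it satisfies the transfer guarantee of~\cite{LLTZ26} and the reassignment guarantee of~\cite{BHSS25} (Corollary~\ref{cor:additive}). Together with the example of~\cite{MS26}, the theorem shows that the number of deletions needed for fPO is exactly two.

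The proof assigns to each bundle an interval of prices that can be reached by deleting at most one item. We seek a welfare-maximizing allocation whose intervals have a common point. A fixed-point argument achieves this on average: it gives a fractional allocation in which, under independent rounding, each agent's expected signed distance from a common level is zero. The intervals of two bundles that differ in one shared item always meet. We deduce that an agent can reach distance exactly zero \emph{whichever way any one of her shared items is decided}. The shared items form a forest, so these choices can be made consistently from the roots downward.

\paragraph{2. The theorem holds for separable concave valuations.}
We prove the theorem in a model where items come in types and each further copy of a type has a weakly lower marginal value. The first copies may be goods and later copies chores. With equal entitlements, the guarantee above holds unchanged. This gives EF1 and fPO for separable concave goods and for separable convex chore costs (Corollary~\ref{cor:concave}). We are not aware of an earlier proof of either statement, even with PO in place of fPO.

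With unequal entitlements, the displayed inequality holds whenever $w_i\le w_j$, and this restriction is necessary. A version in terms of marginal values holds for all pairs.

\paragraph{3. Polynomial time for a fixed number of agents.}
For additive valuations, the allocation belongs to an explicit list of at most $(m+1)^{n(n-1)}$ candidates, where $m$ is the number of items. It can therefore be found in polynomial time when $n$ is fixed (Theorem~\ref{thm:algorithm}).

\medskip
We do not decide whether a single deletion is compatible with integral PO, which is the form in which the question is posed in~\cite{Teh26,LLTZ26}. Our theorem uses a second deletion and obtains the stronger efficiency notion.

\paragraph{Paper outline.}
Section~\ref{sec:model} fixes the definitions. Section~\ref{sec:existence} proves the existence theorem. Section~\ref{sec:consequences} derives its consequences, the algorithm, and the limits. Section~\ref{sec:conclusion} concludes.

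\subsection{Related Work}

\paragraph{Fairness and efficiency for goods and for chores.}
Caragiannis et al.~\cite{CKM19} proved that maximum Nash welfare gives EF1 and PO for additive goods. Barman, Krishnamurthy, and Vaish~\cite{BKV18} obtained fPO by comparing the market prices of bundles, and Chakraborty et al.~\cite{CISZ21} extended this approach to entitlements. Mahara~\cite{Mahara26} settled additive chores, including the weighted case. Cookson, Shah, and Verma~\cite{CSV26} obtain EF1 and fPO for balanced allocations of goods. Our proof uses none of these existence theorems.

\paragraph{Fairness and efficiency for mixed manna.}
For two agents, Aziz et al.~\cite{ACIW22} proved EF1 and PO, and Garg and Sharma~\cite{GS24} proved WEF1 and fPO. For any number of agents, Aziz, Moulin, and Sandomirskiy~\cite{AMS20} combined fPO with weighted proportionality up to one item, which does not compare pairs of bundles. Barman et al.~\cite{BHSS25} combined PO with EFR-$(n-1)$, in which each agent may reassign items from a common set of size $n-1$. Barman and Verma~\cite{BV25} combined PO with IEF1, in which an agent may add one item to her bundle or remove one from it.

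The closest result is that of Lin et al.~\cite{LLTZ26}, who combine fPO with weighted envy-freeness up to one transfer (WEF1T). Our guarantee implies WEF1T and EFR-$(n-1)$, and is incomparable with IEF1. The idea of deleting one good and one chore, and the notation EF$[1,1]$, come from Shoshan, Hazon, and Segal-Halevi~\cite{SHS23}, who study two agents under category constraints.

\paragraph{Beyond additive valuations.}
EF1 and PO are incompatible for submodular goods~\cite{MS26,CN26,Teh26b}, and EF1 and fPO are incompatible already for weighted matroid rank valuations~\cite{MS26}. Separable concave valuations have been studied for approximate Nash welfare and approximate EF1~\cite{CCG22}, and for divisible mixed manna~\cite{CGMM23}. Marginal envy was introduced in~\cite{CKM19}, and Montanari et al.~\cite{MSST25} developed its weighted form.

\paragraph{Fixed-point and rounding methods.}
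Searching over welfare weights by a fixed-point theorem is classical~\cite{Varian74}. For indivisible items it is used in~\cite{Mahara26,BHSS25,BV25,LLTZ26}, through the Knaster--Kuratowski--Mazurkiewicz lemma. We also follow this line of work in perturbing the values to remove cycles of ties. Our small private endowment plays a role similar to the private items of~\cite{LLTZ26}. Rounding down a rooted forest appears in~\cite{BK19,AMS20}, and the sign condition in Lemma~\ref{lem:cube} resembles direction preservation in discrete fixed-point theory~\cite{Iimura03}.

The new step is the choice of what to balance. The earlier fixed points give a different welfare maximizer for each agent, and these must then be reconciled. We balance an expectation over all of an agent's roundings, which leaves her enough freedom to accept any decision made above her in the forest.

\section{Model and Fairness Notions}\label{sec:model}

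There is a set $N=[n]$ of $n\ge2$ agents with entitlements $w_i>0$, and a set $M$ of $m\ge1$ indivisible items. The items are partitioned into \emph{types} $M_t$, $t\in T$, and we write $s_t:=|M_t|$. For each type $t$, agent $i$ has real \emph{marginal values}
$\mu_{it1}\ge\mu_{it2}\ge\dots\ge\mu_{its_t}$, and her valuation is
\[
 v_i(B):=\sum_{t\in T}\ \sum_{k=1}^{|B\cap M_t|}\mu_{itk}\qquad(B\subseteq M).
\]
Such valuations are called \emph{separable concave}. \emph{Additive} valuations are the case in which every type consists of one item; we then write $v_i(o)$ for $v_i(\{o\})$. An instance has \emph{only goods} if all marginal values are nonnegative, and \emph{only chores} if all are nonpositive. An \emph{allocation} $A=(A_1,\dots,A_n)$ is a partition of $M$, so every item is assigned.

\subsection{Weighted Envy-Freeness up to One Good and One Chore}

\begin{definition}[WEF$[1,1]$ and WEF1]
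An allocation $A$ is \emph{WEF$[1,1]$} if, for every observer $i$ and recipient $j\ne i$, there are $X\subseteq A_i$ and $Y\subseteq A_j$ with $|X|\le1$ and $|Y|\le1$ such that
\[
 \frac{v_i(A_i\setminus X)}{w_i}\ge\frac{v_i(A_j\setminus Y)}{w_j}.
\]
It is \emph{WEF1} if the sets can always be chosen with $|X|+|Y|\le1$. With equal entitlements we write EF$[1,1]$ and EF1.
\end{definition}

Deleting $X$ helps only if it raises the observer's own value, and deleting $Y$ helps only if it lowers her value for $A_j$. Hence WEF$[1,1]$ is exactly WEF1 when there are only goods or only chores.

Our theorem names the deleted items in advance.

\begin{definition}[Marking]
A \emph{marking} of $A$ is a pair $(G,C)$ of disjoint sets of items such that each bundle contains at most one item of $G\cup C$. In addition, removing an item of $G$ must strictly lower its owner's value, and removing an item of $C$ must strictly raise it.
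\end{definition}

\subsection{Efficiency}

An allocation $A$ is \emph{PO} if no allocation gives every agent $i$ at least $v_i(A_i)$ and some agent strictly more. It is \emph{fPO} if no lottery over allocations does so in expectation. For additive valuations, this is the usual comparison with fractional allocations.

We call $A$ \emph{supported} if it maximizes $\sum_i\lambda_iv_i(A_i)$ over all allocations for some $\lambda\in\R^n$ with all $\lambda_i>0$. A dominating lottery would have a larger expected weighted sum, so every supported allocation is fPO.

\section{Existence of Fair and Efficient Allocations}\label{sec:existence}

\begin{theorem}\label{thm:main}
Every instance with separable concave valuations and arbitrary positive entitlements has a supported allocation $A$ and a marking $(G,C)$ with $|G|+|C|\le n-1$ such that, for all distinct agents $i,j$,
\begin{equation}\label{eq:marginal}
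 \frac{v_i(A_i\setminus C)}{w_i}\ \ge\
 \frac{v_i\bigl(A_i\cup(A_j\setminus G)\bigr)-v_i(A_i)}{w_j},
\end{equation}
and, whenever $w_i\le w_j$,
\begin{equation}\label{eq:plain}
 \frac{v_i(A_i\setminus C)}{w_i}\ \ge\ \frac{v_i(A_j\setminus G)}{w_j}.
\end{equation}
For additive valuations the two inequalities coincide, so \eqref{eq:plain} holds for all pairs.
\end{theorem}

Section~\ref{sec:slots} introduces prices and shows that, after a perturbation, the ties form a forest. Section~\ref{sec:fixed} finds the fixed point, and Section~\ref{sec:rounding} rounds it. Section~\ref{sec:envy} converts the price guarantee into an envy guarantee with a small error. Section~\ref{sec:complete} removes the error and the perturbation.

\subsection{Slots, Prices, and Ties}\label{sec:slots}

A \emph{slot} is a triple $\sigma=(i,t,k)$ with $1\le k\le s_t$. It represents agent $i$'s $k$th copy of type $t$ and has marginal value $\mu_\sigma$. In the additive case, a slot is simply an agent--item pair. Let $\Slots$ be the set of slots and $\Slots_i$ the set of slots of agent $i$.

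Let $\Lambda:=\{\lambda\in\R^n_{\ge0}:\sum_i\lambda_i=1\}$. Given $\lambda\in\Lambda$, the \emph{bid} of $\sigma\in\Slots_i$ is $b_\sigma:=\lambda_i\mu_\sigma$. The \emph{price} $p_t$ is the $(s_t+1)$st largest of the $ns_t$ bids of type $t$, counted with multiplicity. Bids and prices are continuous in $\lambda$. Each slot and each item has the price of its type, and $p(\cdot)$ denotes the total price of a set.

Define
\[
 \X:=\Bigl\{x\in[0,1]^{\Slots}:\ \sum_{\sigma\text{ of type }t}x_\sigma=s_t\text{ for every }t\in T\Bigr\}.
\]
We call $x\in\X$ \emph{$\lambda$-optimal} if it maximizes $\sum_\sigma b_\sigma x_\sigma$ over $\X$. This is equivalent to
\begin{equation}\label{eq:optimal}
 x_\sigma=1\ \text{ whenever } b_\sigma>p_\sigma,
 \qquad
 x_\sigma=0\ \text{ whenever } b_\sigma<p_\sigma.
\end{equation}
Indeed, $\sum_\sigma p_\sigma x_\sigma$ is constant on $\X$, so we may maximize $\sum_\sigma(b_\sigma-p_\sigma)x_\sigma$ instead. Condition \eqref{eq:optimal} maximizes each term. It can be met by an integral point of $\X$, because at most $s_t$ bids of type $t$ exceed $p_t$ and at least $s_t+1$ are at least $p_t$.

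We call the marginal values \emph{generic} if the following hold.
\begin{enumerate}[(G1)]
 \item For every agent and type, the nonzero marginal values are distinct.
 \item For all $r\ge2$, distinct agents $i_1,\dots,i_r$, distinct types $t_1,\dots,t_r$, and indices $k_\ell,k'_\ell$, we have
 $\prod_{\ell=1}^r\mu_{i_\ell t_\ell k_\ell}\ne\prod_{\ell=1}^r\mu_{i_{\ell+1}t_\ell k'_\ell}$
 whenever all factors are nonzero. Here $i_{r+1}:=i_1$.
\end{enumerate}

Number the slots by distinct positive integers $\nu(\sigma)$ that increase with $k$ for each agent and type. For $\eps\in(0,1)$, put
\begin{equation}\label{eq:perturb}
 \mu^\eps_\sigma:=\mu_\sigma\exp\bigl(\operatorname{sgn}(\mu_\sigma)\,\eps^{\nu(\sigma)}\bigr).
\end{equation}
These numbers have the same signs as the $\mu_\sigma$ and converge to them as $\eps\to0$.

\begin{lemma}\label{lem:generic}
For all sufficiently small $\eps$, the values $\mu^\eps$ are nonincreasing in $k$ and generic.
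\end{lemma}

\begin{proof}
Unequal marginal values keep their order for small $\eps$, and zeros remain zero. Of two equal nonzero marginal values of the same agent and type, the earlier one is raised by more. This proves monotonicity and (G1).

The $2r$ slots in (G2) are distinct. The quotient of the two perturbed products is therefore $Q\exp(P(\eps))$, where $Q$ is the unperturbed quotient and $P$ is a nonzero polynomial with $P(0)=0$. Whether or not $Q=1$, this differs from $1$ for all small $\eps>0$. There are finitely many such conditions.
\end{proof}

A slot is \emph{tied} if $b_\sigma=p_\sigma\ne0$. The \emph{tie graph} is the bipartite graph on the agents and the types of nonzero price, with an edge $it$ for each tied slot $(i,t,k)$.

\begin{lemma}\label{lem:forest}
Suppose that the marginal values are generic and all $\lambda_i>0$. Then the tie graph is a forest without parallel edges. Moreover, every integral $\lambda$-optimal point equals $1$ on at most $n-1$ tied slots.
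\end{lemma}

\begin{proof}
Parallel edges would contradict (G1). On a cycle $i_1,t_1,\dots,i_r,t_r$, the tied slots satisfy
\[
 \lambda_{i_\ell}\mu_{i_\ell t_\ell k_\ell}=p_{t_\ell}=\lambda_{i_{\ell+1}}\mu_{i_{\ell+1}t_\ell k'_\ell}\ne0.
\]
Multiplying over $\ell$ and cancelling the $\lambda_i$ contradicts (G2).

Let $T'$ be the set of types of nonzero price, and let $d_t$ be the degree of $t\in T'$. At least $s_t+1$ slots of type $t$ bid at least $p_t$, and an integral point selects only $s_t$ slots. By \eqref{eq:optimal}, some unselected slot is tied. The number of selected tied slots is thus at most $\sum_{t\in T'}(d_t-1)$. This is at most $n-1$, since the forest has at most $n+|T'|-1$ edges.
\end{proof}

\subsection{A Fixed Point with Zero Expected Imbalance}\label{sec:fixed}

Fix $\eta>0$. For $\lambda\in\Lambda$ and $S\subseteq\Slots_i$, define agent $i$'s \emph{wealth}
\[
 y_i(S):=\frac{\eta\lambda_i+p(S)}{w_i}.
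\]
The term $\eta\lambda_i$ is a small private endowment that will keep $\lambda$ away from the boundary of $\Lambda$.

We use a vector $\theta\in[0,1]^{\Slots}$ to record which slots may be deleted. Let $I_i(S)$ be the smallest closed interval containing
\[
 y_i(S)\qquad\text{and}\qquad y_i(S)-\frac{\theta_\sigma p_\sigma}{w_i}\quad\text{for all }\sigma\in S.
\]
For a \emph{level} $\tau\in\R$, define the \emph{imbalance}
\[
 e_i(S):=(\text{the point of }I_i(S)\text{ nearest to }\tau)-\tau.
\]
It is positive if the interval lies strictly above $\tau$, negative if it lies strictly below $\tau$, and zero if it contains $\tau$. Finally, for $x\in\X$, let
\[
 E_i:=\sum_{S\subseteq\Slots_i}e_i(S)\prod_{\sigma\in S}x_\sigma\prod_{\sigma\in\Slots_i\setminus S}(1-x_\sigma).
\]
This is the expected imbalance when agent $i$ takes each of her slots independently with probability $x_\sigma$. The endpoints of $I_i(S)$ are a minimum and a maximum of finitely many continuous functions. Hence $E_i$ is continuous in $(\lambda,x,\theta,\tau)$.

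\begin{lemma}\label{lem:fixed}
There are $\lambda\in\Lambda$, $x\in\X$, $\theta\in[0,1]^{\Slots}$, and $\tau\in\R$ such that:
\begin{enumerate}[(i)]
 \item all $\lambda_i>0$, and $x$ is $\lambda$-optimal;
 \item $E_i=0$ for every agent $i$;
 \item $\theta_\sigma=1$ if $0<x_\sigma<1$, and $\theta_\sigma=0$ if $b_\sigma>p_\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $H$ so large that every interval $I_i(S)$ lies in $(-H,H)$ for all $\lambda$ and $\theta$. On the compact convex set $\Lambda\times\X\times[0,1]^{\Slots}\times[-H,H]$, map $(\lambda,x,\theta,\tau)$ to the set of all $(\lambda',x',\theta',\tau')$ in the domain such that
\begin{align*}
 &\lambda'\text{ minimizes }\textstyle\sum_i\lambda'_iE_i,
 &&x'\text{ maximizes }\textstyle\sum_\sigma b_\sigma x'_\sigma,\\
 &\theta'\text{ maximizes }\textstyle\sum_\sigma\theta'_\sigma\bigl(1-x_\sigma-(b_\sigma-p_\sigma)\bigr),
 &&\tau'\text{ maximizes }\tau'\textstyle\sum_iE_i.
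\end{align*}
Bids, prices, and the $E_i$ are evaluated at the current point. Each objective is linear, with coefficients that are continuous in the current point. The correspondence therefore has nonempty convex values and a closed graph. By Kakutani's theorem~\cite{Kakutani41}, it has a fixed point $(\lambda,x,\theta,\tau)$. In particular, $x$ is $\lambda$-optimal.

If $\sum_iE_i>0$, then $\tau=H$, which makes every imbalance negative. If $\sum_iE_i<0$, then $\tau=-H$, which makes every imbalance positive. Both are impossible, so $\sum_iE_i=0$.

Suppose that $\lambda_i=0$, and choose $j$ with $\lambda_j>0$. Every $\sigma\in\Slots_i$ with $x_\sigma>0$ has $p_\sigma\le b_\sigma=0$. Hence $I_i(S)\subseteq(-\infty,0]$ for every set $S$ of positive probability, and $E_i\le-\tau$.

On the other hand, every $\sigma\in\Slots_j$ with $x_\sigma>0$ has $p_\sigma\ge0$. To see this, suppose its type $t$ had negative price. Then all $s_t$ slots of agent $i$ of that type would bid above the price and be full, forcing $x_\sigma=0$. Hence $I_j(S)\subseteq[\eta\lambda_j/w_j,\infty)$ for every set $S$ of positive probability, and
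\[
 E_j\ge\frac{\eta\lambda_j}{w_j}-\tau>E_i.
\]
But $\lambda$ minimizes $\sum_h\lambda'_hE_h$, so it puts positive weight only on agents with minimum $E_h$. This contradiction proves (i). It follows that all $E_i$ equal the minimum. Their sum is zero, which proves (ii).

If $0<x_\sigma<1$, then $b_\sigma=p_\sigma$, so the coefficient of $\theta'_\sigma$ is positive. If $b_\sigma>p_\sigma$, then $x_\sigma=1$, so the coefficient is negative. This proves (iii).
\end{proof}

\subsection{Rounding along the Forest of Ties}\label{sec:rounding}

The next lemma turns a zero expectation into an exact zero, with one coordinate prescribed.

\begin{lemma}\label{lem:cube}
Let $D$ be a finite set and let $f:2^D\to\R$. Suppose that
\begin{enumerate}[(i)]
 \item $f(U)f(U\cup\{\sigma\})\ge0$ for all $U\subseteq D$ and $\sigma\in D\setminus U$;
 \item $f$ has mean zero under a distribution giving every subset positive probability.
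\end{enumerate}
Then $f$ has a zero. Moreover, for every $\sigma\in D$, it has a zero containing $\sigma$ and a zero not containing $\sigma$.
\end{lemma}

\begin{proof}
If $D=\varnothing$, the claim is (ii). Otherwise, fix $\sigma$, and let $\mathcal{H}$ be either the family of sets containing $\sigma$ or the family of sets not containing it. Suppose that $f$ has no zero in $\mathcal{H}$.

Any two members of $\mathcal{H}$ are connected within $\mathcal{H}$ by single-element changes. By (i), $f$ has constant sign on $\mathcal{H}$, say positive. Every set outside $\mathcal{H}$ differs from a member of $\mathcal{H}$ only in $\sigma$, so $f$ is nonnegative there. The mean of $f$ is then positive, contradicting (ii).
\end{proof}

For an integral point $z\in\X$, write $S_i(z):=\{\sigma\in\Slots_i:z_\sigma=1\}$.

\begin{lemma}\label{lem:rounding}
Suppose that the marginal values are generic, and let $(\lambda,x,\theta,\tau)$ be as in Lemma~\ref{lem:fixed}. There is an integral $\lambda$-optimal point $z$ such that $\tau\in I_i(S_i(z))$ for every $i$. On types of price zero, $z$ may be prescribed in any integral way satisfying \eqref{eq:optimal}.
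\end{lemma}

\begin{proof}
Slots of price zero have no effect on the intervals. We may therefore replace $x$ on types of price zero by the prescribed values without changing any $E_i$. Every remaining fractional slot is tied and has $\theta_\sigma=1$.

Fix an agent $i$. Let $F_i$ be the set of her slots with $x_\sigma=1$, and let $D_i$ be the set of her fractional slots. For $U\subseteq D_i$, put $f_i(U):=e_i(F_i\cup U)$. If $\sigma\in D_i\setminus U$, then $\theta_\sigma=1$ gives
\[
 y_i(F_i\cup U)\in I_i(F_i\cup U)\cap I_i(F_i\cup U\cup\{\sigma\}).
\]
Two intervals with a common point cannot lie strictly on opposite sides of $\tau$. Thus $f_i$ satisfies condition (i) of Lemma~\ref{lem:cube}. Condition (ii) follows from $E_i=0$.

By Lemma~\ref{lem:forest}, the fractional slots form a forest on agents and types. Consider a type $t$ with $d\ge1$ fractional slots. Their values sum to an integer $r$ with $1\le r\le d-1$, and we must select exactly $r$ of them.

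Root every component containing an agent at an agent, and proceed downward.
\begin{itemize}
 \item A root agent $i$ selects a set $U\subseteq D_i$ with $f_i(U)=0$.
 \item At a type, the edge to its parent has already been decided. We must select either $r-1$ or $r$ of its $d-1$ child edges. Both are possible, and we choose the edges arbitrarily.
 \item At a nonroot agent $i$, exactly one slot of $D_i$, her parent edge, has been decided. By Lemma~\ref{lem:cube}, she can select a zero of $f_i$ that agrees with this decision.
\end{itemize}
The result is an integral point $z\in\X$ at which every imbalance is zero. We changed only tied slots, so \eqref{eq:optimal} still holds.
\end{proof}

\subsection{From Prices to Envy}\label{sec:envy}

\begin{lemma}\label{lem:approx}
For generic marginal values and every $\eta>0$, the conclusion of Theorem~\ref{thm:main} holds with $v_i(A_i\setminus C)+\eta$ in place of $v_i(A_i\setminus C)$ in \eqref{eq:marginal} and \eqref{eq:plain}.
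\end{lemma}

\begin{proof}
Take $z$ from Lemma~\ref{lem:rounding} and write $S_i:=S_i(z)$. Match the selected slots of each type bijectively with the items of that type. This defines an allocation $A$.

\paragraph{The marking.}
We mark at most one item of each agent $i$, using $\tau\in I_i(S_i)$.
\begin{itemize}
 \item If $y_i(S_i)=\tau$, we mark nothing.
 \item If $y_i(S_i)>\tau$, some $\sigma\in S_i$ satisfies $y_i(S_i)-\theta_\sigma p_\sigma/w_i\le\tau$. Then $\theta_\sigma>0$, $p_\sigma>0$, and $y_i(S_i\setminus\{\sigma\})\le\tau$. We put the item of $\sigma$ in $G$.
 \item If $y_i(S_i)<\tau$, there is likewise a $\sigma\in S_i$ with $\theta_\sigma>0$, $p_\sigma<0$, and $y_i(S_i\setminus\{\sigma\})\ge\tau$. We put its item in $C$.
\end{itemize}
A marked slot has $b_\sigma\ge p_\sigma$ because it is selected, and $b_\sigma\le p_\sigma$ by Lemma~\ref{lem:fixed}(iii). It is therefore tied, and Lemma~\ref{lem:forest} gives $|G|+|C|\le n-1$. In all three cases,
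\begin{equation}\label{eq:level}
 p(A_i\setminus G)\ \le\ w_i\tau-\eta\lambda_i\ \le\ p(A_i\setminus C).
\end{equation}

\paragraph{Efficiency.}
Let $u_i:=\sum_{\sigma\in\Slots_i}\max\{b_\sigma-p_\sigma,0\}\ge0$. For any bundle $B$, summing $b_\sigma-p_\sigma$ over agent $i$'s first $|B\cap M_t|$ slots of each type gives
\begin{equation}\label{eq:demand}
 \lambda_iv_i(B)\le p(B)+u_i.
\end{equation}
Since marginal values are nonincreasing, $v_i(A_i)\ge\sum_{\sigma\in S_i}\mu_\sigma$. By \eqref{eq:optimal}, $\sum_{\sigma\in S_i}(b_\sigma-p_\sigma)=u_i$. Hence equality holds in \eqref{eq:demand} for $B=A_i$. The same argument applies after a tied slot is removed, so equality also holds for $A_i\setminus G$ and $A_i\setminus C$.

In particular, removing a marked item changes its owner's value by minus its price divided by $\lambda_i$. Thus $(G,C)$ is a marking. Summing \eqref{eq:demand} over the bundles of any allocation bounds its weighted welfare by $p(M)+\sum_iu_i$. The allocation $A$ attains this bound, so it is supported.

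\paragraph{Fairness.}
Fix $i\ne j$ and let $B:=A_j\setminus G$. Equality in \eqref{eq:demand} for $A_i\setminus C$, together with \eqref{eq:level}, gives
\begin{equation}\label{eq:own}
 \lambda_i\,\frac{v_i(A_i\setminus C)+\eta}{w_i}\ \ge\ \tau+\frac{u_i}{w_i}.
\end{equation}
Also, $p(B)\le w_j\tau$ by \eqref{eq:level}. Applying \eqref{eq:demand} to $A_i\cup B$ and to $B$, and using equality for $A_i$, we obtain
\[
 \lambda_i\,\frac{v_i(A_i\cup B)-v_i(A_i)}{w_j}\le\tau
 \qquad\text{and}\qquad
 \lambda_i\,\frac{v_i(B)}{w_j}\le\tau+\frac{u_i}{w_j}.
\]
The first bound is at most the right-hand side of \eqref{eq:own}, since $u_i\ge0$. So is the second when $w_i\le w_j$. Dividing by $\lambda_i>0$ completes the proof.
\end{proof}

\subsection{Complete Proof}\label{sec:complete}

As the perturbation vanishes, some supporting weights could tend to zero. The following lemma shows that positive weights still exist in the limit.

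\begin{lemma}\label{lem:closed}
If $A$ is supported under $\mu^\eps$ for a sequence of values $\eps\to0$, then it is supported under $\mu$.
\end{lemma}

\begin{proof}
Write $a_{it}:=|A_i\cap M_t|$. A positive vector $\lambda$ supports $A$ exactly when, within each type, every used slot bids at least as much as every unused slot. Since marginal values are nonincreasing, this means
\begin{equation}\label{eq:support}
 \lambda_i\,\mu_{i,t,a_{it}}\ \ge\ \lambda_j\,\mu_{j,t,a_{jt}+1}
 \qquad\text{for all }t\text{ and }i\ne j\text{ with }a_{it}\ge1.
\end{equation}
Unless the two marginal values are both positive or both negative, the truth of such an inequality depends only on their signs. The perturbation preserves these signs.

Each remaining inequality has the form $\lambda_h\le\rho\lambda_{h'}$, where $\rho>0$ is a ratio of two marginal values. Taking logarithms gives a system of difference constraints. It is feasible exactly when the product of the ratios $\rho$ around every directed cycle is at least $1$. The underlying graph does not depend on $\eps$, and the ratios converge, so the cycle inequalities hold in the limit.
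\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a sequence of sufficiently small $\eps\to0$, apply Lemma~\ref{lem:approx} to $\mu^\eps$ with $\eta=\eps$. There are finitely many triples $(A,G,C)$, so one of them occurs infinitely often. Taking limits along this subsequence gives \eqref{eq:marginal} and \eqref{eq:plain} for the original valuations. The pair $(G,C)$ remains a marking because the signs of all marginal values are preserved. Lemma~\ref{lem:closed} shows that $A$ is supported.
\end{proof}

\section{Consequences, Computation, and Limits}\label{sec:consequences}

\subsection{Additive and Separable Concave Valuations}

We first recall two earlier notions for additive valuations. An allocation is \emph{WEF1T} if every weighted envy can be removed by moving one good from the recipient to the observer, or one chore from the observer to the recipient~\cite{GS24,LLTZ26}. It is \emph{EFR-$k$} if there is one set of at most $k$ items such that each agent can remove all her envy by reassigning items of that set~\cite{BHSS25}. With entitlements, envy here means weighted envy.

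\begin{corollary}\label{cor:additive}
Every additive instance with arbitrary positive entitlements has an allocation that is fPO and WEF$[1,1]$ and also satisfies the following.
\begin{enumerate}[(i)]
 \item The WEF1 condition fails for at most $\lfloor(n-1)^2/4\rfloor$ ordered pairs of agents.
 \item It is WEF1 if $n=2$, if no item is negative for all agents, or if no item is positive for any agent.
 \item It is WEF1T and EFR-$(n-1)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $(A,G,C)$ from Theorem~\ref{thm:main}. It is fPO, and \eqref{eq:plain} gives WEF$[1,1]$. Two deletions occur only if the observer owns an item of $C$ and the recipient owns an item of $G$. There are $|G|\,|C|\le\lfloor(n-1)^2/4\rfloor$ such pairs, which proves (i).

In a supported allocation, an item that is negative for its owner is negative for everyone. In each case of (ii), therefore, $G$ or $C$ is empty.

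For (iii), fix a pair $(i,j)$. Let $\alpha\ge0$ be the cost to $i$ of her item in $C$, and let $\beta\ge0$ be the positive part of her value for $j$'s item in $G$. A missing item counts as zero. By \eqref{eq:plain},
\[
 \frac{v_i(A_j)}{w_j}-\frac{v_i(A_i)}{w_i}
 \le\frac{\alpha}{w_i}+\frac{\beta}{w_j}
 \le\max\{\alpha,\beta\}\Bigl(\frac1{w_i}+\frac1{w_j}\Bigr).
\]
If the left-hand side is positive, transferring the item attaining the maximum removes the envy. This is WEF1T.

For EFR-$(n-1)$, use the set $G\cup C$. Agent $i$ passes her item in $C$, if any, to another agent, and takes every item of $G$ that she values positively. Her value is then at least $v_i(A_i\setminus C)$, and she values each other agent $j$'s bundle at most $v_i(A_j\setminus G)$. Now apply \eqref{eq:plain}.
\end{proof}

Part (ii) recovers the existence theorems for goods, for chores, and for two agents. For three agents, part (i) says that at least five of the six comparisons satisfy WEF1.

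\begin{corollary}\label{cor:concave}
With equal entitlements, every separable concave instance has an allocation that is fPO and EF$[1,1]$. It can be chosen to be EF1 if there are only goods, only chores, or only two agents.
\end{corollary}

\begin{proof}
Inequality \eqref{eq:plain} applies to every pair. With only goods, $C$ is empty, and with only chores, $G$ is empty. With two agents, $|G|+|C|\le1$.
\end{proof}

\subsection{A Polynomial-Time Algorithm for a Fixed Number of Agents}

The algorithm enumerates allocations through pairwise thresholds, a method used for divisible items in~\cite{BS24,SS22}.

\begin{theorem}\label{thm:algorithm}
For additive valuations and entitlements given as rational numbers in binary, an allocation and a marking as in Theorem~\ref{thm:main} can be computed in time $(m+1)^{O(n^2)}$ times a polynomial in the input length.
\end{theorem}

\begin{proof}
Identify $M$ with $[m]$. For each pair $i<j$, form two lists. The first contains the items that both agents value positively, in decreasing order of $v_i(o)/v_j(o)$. The second contains the items that both value negatively, in increasing order of this ratio. Break ties by increasing item index.

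Choose a prefix of every list. Say that $i$ \emph{beats} $j$ on the items in their two prefixes, and that $j$ beats $i$ on the rest of their lists. On any other item, the agent whose value has the larger sign wins, and the smaller index wins if both values are zero. If every item has an agent who beats all others on it, assigning the items to these agents gives a \emph{candidate}. There are at most $(m+1)^{n(n-1)}$ candidates.

We claim that some candidate satisfies Theorem~\ref{thm:main}. Run its proof with $\nu(i,o):=(i-1)m+o$. In Lemma~\ref{lem:rounding}, give each item of price zero to its highest bidder of smallest index. Let $A$ be the resulting allocation. It is supported under $\mu^\eps$ by some $\lambda$, for arbitrarily small $\eps$.

For $i<j$, the perturbation \eqref{eq:perturb} multiplies the ratio of a listed item $o$ by $\exp(\pm\kappa\eps^o)$, where $\kappa:=\eps^{(i-1)m}-\eps^{(j-1)m}>0$. The sign is positive in the first list and negative in the second. For small $\eps$, both lists are thus strictly ordered by the perturbed ratios.

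In each list, the items on which $i$ strictly outbids $j$ consequently form a prefix. At most one item has equal bids, and it comes immediately after that prefix. Extend the prefix by this item exactly when $i$ owns it. With these prefixes, the owner of every item beats all other agents on it. Hence $A$ is a candidate.

For each candidate, test whether it is supported by solving the linear system \eqref{eq:support} with all $\lambda_i\ge1$. Then test the at most $(2m+1)^{n-1}$ choices of $(G,C)$ with $|G|+|C|\le n-1$. Return any triple that passes.
\end{proof}

\subsection{Limits of the Guarantee}\label{sec:limits}

The second deletion cannot be avoided. Mackenzie and Suzuki~\cite[Theorem~4.3]{MS26} prove that there is an additive mixed manna instance with three agents, four items, and equal entitlements in which no allocation is both EF1 and fPO. The other two restrictions in Theorem~\ref{thm:main} are also necessary. The example in part (ii) below is of the kind used for nonadditive valuations in~\cite{CISZ21}.

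\begin{proposition}
\begin{enumerate}[(i)]
 \item For every $n\ge2$, the bound $|G|+|C|\le n-1$ cannot be lowered.
 \item For every $w_1>w_2$ and $k\ge1$, there is a two-agent separable concave goods instance in which agent $1$'s weighted envy survives any $k$ deletions in every PO allocation.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), take equal entitlements and $n-1$ goods worth $1$ to everyone. Some agent receives nothing, so \eqref{eq:plain} forces every good into $G$.

For (ii), take one type with $k+2$ copies. Agent $1$ has marginal values $1,0,\dots,0$, and all marginal values of agent $2$ equal $1$. In a PO allocation, agent $1$ holds at most one copy. After $k$ deletions, agent $2$ still holds a copy. Agent $1$ then compares at most $1/w_1$ with $1/w_2$.
\end{proof}

Finally, WEF1T and IEF1 together do not imply any bound on the number of deletions. Take three agents with equal entitlements and identical additive valuations, so that every allocation is fPO. Give agent $1$ nothing. Give agent $2$ one good worth $K$ and $K$ goods worth $1$, and give agent $3$ one good worth $2K$. Only agent $1$ has envy. She can remove it by transferring the best good of either recipient, or by adding the good worth $2K$ to her own bundle. To remove her envy of agent $2$ by deletions, however, she must delete all $K+1$ goods.

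\section{Conclusion}\label{sec:conclusion}

The theorems on fair and efficient division of additive goods and additive chores are two cases of one statement. For any mixed manna and any entitlements, some fPO allocation removes all weighted envy by deleting one good and one chore per comparison, using at most $n-1$ marked items in total. Since one deletion is known to be insufficient, this determines the number of deletions that fPO requires. The same argument covers separable concave valuations, with the unavoidable restriction on entitlements.

Two directions are natural. First, our fixed point is nonconstructive, and the enumeration is exponential in $n$. It would be useful to know which valuation classes admit polynomial-time algorithms for an unbounded number of agents. Second, the rounding uses two structural facts: ties form a forest, and the price intervals of neighboring bundles meet. Identifying further valuation classes with these properties would help locate the boundary between our positive result and the impossibility results for submodular valuations.

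\begin{thebibliography}{99}\small

\bibitem{ACIW22} H.~Aziz, I.~Caragiannis, A.~Igarashi, and T.~Walsh. Fair allocation of indivisible goods and chores. \emph{Autonomous Agents and Multi-Agent Systems}, 2022.

\bibitem{AMS20} H.~Aziz, H.~Moulin, and F.~Sandomirskiy. A polynomial-time algorithm for computing a Pareto optimal and almost proportional allocation. \emph{Operations Research Letters}, 2020.

\bibitem{BHSS25} S.~Barman, Vishwa Prakash HV, A.~Sethia, and M.~Suzuki. Fair and efficient allocation of indivisible mixed manna. In \emph{WINE}, 2025.

\bibitem{BK19} S.~Barman and S.~K. Krishnamurthy. On the proximity of markets with integral equilibria. In \emph{AAAI}, 2019.

\bibitem{BKV18} S.~Barman, S.~K. Krishnamurthy, and R.~Vaish. Finding fair and efficient allocations. In \emph{EC}, 2018.

\bibitem{BV25} S.~Barman and P.~Verma. Proximately envy-free and efficient allocation of mixed manna. arXiv:2509.18673, 2025.

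\bibitem{BS24} S.~Br\^anzei and F.~Sandomirskiy. Algorithms for competitive division of chores. \emph{Mathematics of Operations Research}, 2024.

\bibitem{CKM19} I.~Caragiannis, D.~Kurokawa, H.~Moulin, A.~D. Procaccia, N.~Shah, and J.~Wang. The unreasonable fairness of maximum Nash welfare. \emph{ACM Transactions on Economics and Computation}, 2019.

\bibitem{CISZ21} M.~Chakraborty, A.~Igarashi, W.~Suksompong, and Y.~Zick. Weighted envy-freeness in indivisible item allocation. \emph{ACM Transactions on Economics and Computation}, 2021.

\bibitem{CN26} H.~Chandramouleeswaran and P.~Nimbhorkar. Approximate envy-freeness and Pareto optimality beyond additivity. arXiv:2607.18220, 2026.

\bibitem{CCG22} B.~R. Chaudhury, Y.~K. Cheung, J.~Garg, N.~Garg, M.~Hoefer, and K.~Mehlhorn. Fair division of indivisible goods for a class of concave valuations. \emph{Journal of Artificial Intelligence Research}, 2022.

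\bibitem{CGMM23} B.~R. Chaudhury, J.~Garg, P.~McGlaughlin, and R.~Mehta. A complementary pivot algorithm for competitive allocation of a mixed manna. \emph{Mathematics of Operations Research}, 2023.

\bibitem{CSV26} B.~Cookson, N.~Shah, and P.~Verma. Fair and efficient balanced allocations for additive valuations. arXiv:2608.06325, 2026.

\bibitem{GS24} J.~Garg and E.~Sharma. EF1 for mixed manna with unequal entitlements. arXiv:2410.12966, 2024.

\bibitem{Iimura03} T.~Iimura. A discrete fixed point theorem and its applications. \emph{Journal of Mathematical Economics}, 2003.

\bibitem{Kakutani41} S.~Kakutani. A generalization of Brouwer's fixed point theorem. \emph{Duke Mathematical Journal}, 1941.

\bibitem{LLTZ26} Z.~Lin, S.~Liu, B.~Tao, and S.~Zhou. Almost envy-freeness for additive mixed manna with entitlements: Deterministic and randomized guarantees. arXiv:2609.02724, 2026.

\bibitem{MS26} S.~Mackenzie and M.~Suzuki. When one good is not enough: EF1 and Pareto optimality are not compatible for submodular valuations. arXiv:2607.17811, 2026.

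\bibitem{Mahara26} R.~Mahara. Existence of fair and efficient allocation of indivisible chores. In \emph{SODA}, 2026.

\bibitem{MSST25} L.~Montanari, U.~Schmidt-Kraepelin, W.~Suksompong, and N.~Teh. Weighted envy-freeness for submodular valuations. In \emph{AAAI}, 2024.

\bibitem{SS22} F.~Sandomirskiy and E.~Segal-Halevi. Efficient fair division with minimal sharing. \emph{Operations Research}, 2022.

\bibitem{SHS23} H.~Shoshan, N.~Hazon, and E.~Segal-Halevi. Efficient nearly-fair division with capacity constraints. In \emph{AAMAS}, 2023.

\bibitem{Teh26b} N.~Teh. Fair division with strictly increasing valuations: A tight threshold for two-agent EF1 and PO. arXiv:2607.23367, 2026.

\bibitem{Teh26} N.~Teh. Weighted fair division of indivisible mixed manna. arXiv:2609.01580, 2026.

\bibitem{Varian74} H.~R. Varian. Equity, envy, and efficiency. \emph{Journal of Economic Theory}, 1974.

\end{thebibliography}

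\end{document}
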